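\documentclass{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Lip}{Lip}

\title{The optimal number of features for functionals of a diffusion\\ and the redundancy of its time-augmented signature}
\author{Claude}
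\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The components of the time-augmented signature of an elliptic diffusion in $\R^d$, truncated at order $N$, span a space of dimension $(d+1)^N$. We determine how many features a linear regression on such paths really needs. For a smooth uniformly elliptic stochastic differential equation, and for functionals which are Lipschitz in the uniform norm, the best worst-case $L^2$ error achievable with $M$ features has exact order $(\log M)^{-3/2}$, whereas quantization gives $(\log M)^{-1/2}$. One family of features achieves this order for all such equations. As a consequence, the span of the truncated signature can be replaced by a subspace of dimension $\exp(O(N^{1/3}))$ at the price of an additional mean squared error $1/N$. For Brownian motion this does not change the order of the worst-case error, and the exponent $1/3$ is optimal. We also deduce that the minimax risk of regression on $n$ sample paths has order $(\log n)^{-3}$, and that the minimal error of randomized quadrature with $n$ evaluations has order $n^{-1/2}(\log n)^{-3/2}$. For these diffusions, the last result closes a gap left by Creutzig, Dereich, M\"uller-Gronbach and Ritter.
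\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(X^1_t,\cdots,X^d_t)_{t\in[0,1]}$ be a continuous semimartingale and set $X^0_t=t$. Its time-augmented signature assigns to each word $i_1\cdots i_n$ over the alphabet $\{0,\cdots,d\}$ the Stratonovich integral
\[
\widehat{\mathbb{X}}^{i_1\cdots i_n}_1=\int_{0<t_1<\cdots<t_n<1}\circ\, dX^{i_1}_{t_1}\cdots\circ dX^{i_n}_{t_n},
\]
and the value $1$ to the empty word. Two facts govern the use of these integrals as regression features.
\begin{enumerate}[label=(\roman*)]
\item \textbf{They are expressive.} By the shuffle identity, the product of two components of lengths $n$ and $n'$ is a linear combination of components of length $n+n'$. This leads to universal approximation on compact sets of paths \cite{LLN}.
\item \textbf{They are numerous.} The number of words of length at most $N$ is exponential in $N$, which limits the truncation orders that can be used.
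\end{enumerate}

Let $\mu$ be the law of $X$ on $C([0,1],\R^d)$, equipped with the norm $\|x\|=\sup_t|x_t|$. A choice of features is a finite-dimensional subspace $V\subset L^2(\mu)$. Its performance on a functional $F$ is measured by the loss
\[
\cL(F,V)=\min_{G\in V}\E\big[|F(X)-G(X)|^2\big].
\]
We denote by $\cS_N$ the span of the signature components of length at most $N$. Bourdon, Jourdain and Andr\`es \cite{BJA} look for features which can be removed from this model before any data are seen. For a uniformly elliptic diffusion they exhibit bases of $\cS_N$ and prove that $\dim\cS_N=(d+1)^N$. Their reduction is applied to insurance proxies in \cite{ABBJ}. It removes a proportion of about $1/(d+1)$ of the components, and nothing more can be removed if the loss must remain exactly the same for every $F$. The problem of reducing the size of signature dictionaries is also raised by Horvath et al.\ \cite[Section 7]{HSSWZ}.

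One can hope for a much larger reduction if $F$ has some regularity and a small increase of the loss is allowed. We work with the following classes.

\begin{definition}[Worst-case loss]
For $\beta\in(0,1]$, let $\cF_\beta$ be the set of functionals $F:C([0,1],\R^d)\to\R$ such that $|F(0)|\le1$ and $|F(x)-F(y)|\le\|x-y\|^\beta$ for all $x,y$. We set $\cL_\beta(V)=\sup_{F\in\cF_\beta}\cL(F,V)$.
\end{definition}

Up to normalization, $\cF_1$ contains the usual Asian and lookback payoffs and the maximal drawdown. The question is how small $\cL_\beta(V)$ can be when $\dim V\le M$. In other words, we ask for the Kolmogorov widths of $\cF_\beta$ in $L^2(\mu)$.

Let us review what is known. Rates in the truncation order of the signature were obtained in \cite{HSSWZ} for integrals of smooth functions along a diffusion, and in \cite{ABPR} for signature series with a growth condition on their coefficients. For the whole class $\cF_1$, the standard tool is quantization. The indicator functions of the cells of an optimal quantizer of a diffusion with $M$ points give $\cL_1(V)=O(1/\log M)$; see Creutzig, Dereich, M\"uller-Gronbach and Ritter \cite{CDMR}. These authors deduce that $\E[F(X)]$ can be computed from $n$ values of $F$ with error $O(n^{-1/2}(\log n)^{-1/2})$, while their lower bound has order $n^{-1/2}(\log n)^{-3/2}$. In functional data analysis, local averaging over $n$ Brownian paths similarly leads to a squared error of order $1/\log n$ \cite{FV}. Lower bounds of this type are known for the risk at a fixed path \cite{Mas} and for the worst design under an entropy condition \cite{Meister}. Neither settles the integrated risk under the law of a diffusion. Finally, when $\mu$ is Gaussian and $F$ is Lipschitz for a \emph{Hilbert} norm, Hermite approximation can be analysed through a Gaussian Sobolev norm, as done by Adcock, Griebel and Maier \cite{AGM}. This setting excludes functionals such as $\max_t x^1_t$, as well as diffusions with a state-dependent volatility.

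\subsection*{Contributions.}
We prove that the minimum of $\cL_\beta(V)$ over the spaces of dimension $M$ has order $(\log M)^{-3\beta}$ for every smooth uniformly elliptic diffusion (Theorems \ref{thm:upper} and \ref{thm:lower}). An $L^2$ accuracy $\varepsilon$ on $\cF_1$ therefore requires $\exp(\Theta(\varepsilon^{-2/3}))$ features. Quantization needs $\exp(\Theta(\varepsilon^{-2}))$ of them, and the truncated Brownian signature needs at least as many. The optimal features do not depend on the coefficients of the diffusion. We deduce that $\cS_N$ can be compressed from dimension $(d+1)^N$ to dimension $\exp(O(N^{1/3}))$ (Theorem \ref{thm:sig}). We also obtain the exact orders of the minimax regression risk (Theorem \ref{thm:reg}) and of the randomized quadrature error (Theorem \ref{thm:quad}).

The upper bound has two ingredients. The first one is a dimension-free inequality (Lemma \ref{lem:tail}): if a function of independent Gaussian variables is $1$-Lipschitz for the maximum norm, then its interactions between $k$ or more variables have total $L^2$ norm $O(1/k)$. The Poincar\'e inequality would only give $O(1/\sqrt k)$. The second ingredient replaces the It\^o map, which is not continuous for the uniform norm, by a midpoint construction of the diffusion which is Lipschitz at each dyadic scale.

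\subsection*{Outline.}
Section \ref{sec:main} contains the statements. All proofs, together with the auxiliary lemmas, are gathered in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

From now on, $W$ is a $d'$-dimensional Brownian motion and $X$ solves
\[
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x_0\in\R^d,
\]
under the following assumption.
\begin{enumerate}[label=\textbf{(H)}]
\item The coefficients $b$ and $\sigma$ are $C^\infty$ on $[0,1]\times\R^d$, each of their partial derivatives of order at least one is bounded, and $\sigma\sigma^\top\ge\lambda I_d$ for some $\lambda>0$.
\end{enumerate}
The coefficients themselves may grow linearly, and no commutativity is assumed. Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on the equation and may change from line to line.

\subsection{The optimal number of features}

\begin{theorem}[Universal features]\label{thm:upper}
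There exist vector spaces $(V_M)_{M\ge2}$ of bounded Borel functionals on $C([0,1],\R^d)$, depending only on $d$ and $M$, with $\dim V_M\le M$, such that for every diffusion satisfying \textup{(H)},
\[
\forall M\ge2,\ \forall\beta\in(0,1],\qquad \cL_\beta(V_M)\le C(\log M)^{-3\beta}.
\]
Moreover, the elements of $V_M$ vanish on $\{x:\|x\|>\log M\}$.
\end{theorem}

No features do better, even if they are designed for one given diffusion.

\begin{theorem}[Optimality]\label{thm:lower}
Under \textup{(H)}, for all $M\ge2$, $\beta\in(0,1]$ and every subspace $V\subset L^2(\mu)$ with $\dim V\le M$,
\[
\cL_\beta(V)\ge c(\log M)^{-3\beta}.
\]
\end{theorem}

\begin{remark}
Assumption \textup{(H)} asks for more smoothness than \cite[Theorem 4]{BJA}. We use it to expand the transition density to a high order. We have not tried to optimize the constants, and the results describe orders of magnitude for large $M$.
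\end{remark}

\subsection{Compression of the truncated signature}

Let $\Pi_N$ be the orthogonal projection of $L^2(\mu)$ onto $\cS_N$. The space $\cS_{N,M}:=\Pi_NV_M$ is spanned by at most $M$ linear functionals of the signature truncated at order $N$. These functionals depend on $\mu$ but not on $F$.

\begin{theorem}[Redundancy of the signature]\label{thm:sig}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Under \textup{(H)}, for all $N\in\N$, $M\ge2$ and $F\in\cF_\beta$,
\[
\cL(F,\cS_{N,M})\le\cL(F,\cS_N)+C(\log M)^{-3\beta}.
\]
In particular, $\exp(CN^{1/3})$ features suffice for an excess loss of at most $1/N$ on every $F\in\cF_1$.
\item If $X$ is a standard Brownian motion, then for all $N\ge2$,
\[
\frac1{16N}\le\cL_1(\cS_N)\le C\,\frac{\log N}N .
\]
For $N$ large enough, the least dimension $M_N$ of a subspace $V\subset\cS_N$ with $\cL_1(V)\le2\cL_1(\cS_N)$ satisfies
\[
c\,(N/\log N)^{1/3}\le\log M_N\le CN^{1/3}.
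\]
\end{enumerate}
\end{theorem}

\begin{remark}
The compressed features are linear combinations of words. We do not know whether a subfamily of words of comparable size has the same property, nor whether the logarithm in (ii) can be removed.
\end{remark}

\subsection{Regression and quadrature}

Suppose that we observe independent copies $X^{(1)},\cdots,X^{(n)}$ of $X$ and the responses $Y_i=F(X^{(i)})+e_i$. The errors $e_i$ are i.i.d., centred, independent of the paths, and have a fixed law with variance $\tau^2\in[0,\infty)$. Let $\widehat F_n$ be the ordinary least squares fit in $V_{\lfloor\sqrt n\rfloor}$, with its values clipped to $[-1-\log n,1+\log n]$. This estimator uses no knowledge of $b$, $\sigma$, $\beta$ or $\tau$.

\begin{theorem}[Minimax risk]\label{thm:reg}
Under \textup{(H)}, for all $n\ge4$ and $\beta\in(0,1]$,
\[
c(\log n)^{-3\beta}\le\inf_{\widetilde F}\sup_{F\in\cF_\beta}\E\|\widetilde F-F\|^2_{L^2(\mu)}
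\le\sup_{F\in\cF_\beta}\E\|\widehat F_n-F\|^2_{L^2(\mu)}\le C(1+\tau^2)(\log n)^{-3\beta},
\]
where the infimum runs over all estimators, including those which depend on $\mu$. The lower bound remains true if the $n$ paths are chosen adaptively and $F$ is observed without noise.
\end{theorem}

\begin{remark}
For Brownian motion, Theorem \ref{thm:sig} (ii) shows that an estimator with values in $\cS_N$ and $(d+1)^N\le n$ has a worst-case risk of at least $c/\log n$ on $\cF_1$. This holds for every basis of $\cS_N$ and every penalty, and should be compared with the optimal order $(\log n)^{-3}$.
\end{remark}

A randomized quadrature with $n$ evaluations computes $F$ at $n$ paths, chosen randomly and possibly adaptively, and returns a real number $\mathsf Q(F)$. It may depend on $\mu$, and only the evaluations of $F$ are counted. This is the full space sampling model of \cite{CDMR}.

\begin{theorem}[Randomized quadrature]\label{thm:quad}
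Under \textup{(H)}, for all $n\ge8$ and $\beta\in(0,1]$,
\[
\frac{c}{\sqrt n\,(\log n)^{3\beta/2}}\le\inf_{\mathsf Q}\sup_{F\in\cF_\beta}\Big(\E\Big|\mathsf Q(F)-\int F\,d\mu\Big|^2\Big)^{1/2}\le\frac{C}{\sqrt n\,(\log n)^{3\beta/2}} .
\]
\end{theorem}

For $\beta=1$, the order of the lower bound was found in \cite{CDMR}. What is new in Theorem \ref{thm:quad} is that this order is attained.

\section{Proofs}\label{sec:proofs}

In any dimension, $\gamma$ denotes the standard Gaussian measure and its density, $(H_\nu)$ the orthonormal Hermite polynomials, and $\widehat G(\nu)=\int GH_\nu\,d\gamma$. We write $|\cdot|$ for the Euclidean or operator norm and $|\cdot|_\infty$ for the largest absolute value of a coordinate. The constants $C_d$ depend only on $d$.

\subsection{Proof of Theorem \ref{thm:upper}}

We need three auxiliary results, which are established in Sections \ref{sec:gauss} and \ref{sec:lemmas}. The first one treats functions of Gaussian variables organized by dyadic scales.

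\begin{proposition}\label{prop:gauss}
Let $J$ be a power of $2$. Consider variables $z=(z^\ell)_\ell$, where $\ell$ runs over a finite subset of $\N$ and $z^\ell\in\R^{d2^\ell}$. There exists a set $\Lambda$ of multi-indices with $\Card(\Lambda)\le e^{C_dJ}$ such that every function $G$ satisfying
\begin{equation}\label{eq:scalelip}
|G(z)-G(\tilde z)|\le\sum_\ell2^{-\ell/2}|z^\ell-\tilde z^\ell|_\infty
\end{equation}
also satisfies $\sum_{\nu\notin\Lambda}\widehat G(\nu)^2\le C_dJ^{-3}$.
\end{proposition}

For an interval $I=[s,s+2\eta^2]\subset[0,1]$, a path $x$ and an invertible matrix $A$, we define the normalized midpoint displacement and increment
\[
w_I(x;A)=\Big(A^{-1}\frac{2x_{s+\eta^2}-x_s-x_{s+2\eta^2}}{\sqrt2\,\eta},\ A^{-1}\frac{x_{s+2\eta^2}-x_s}{\sqrt2\,\eta}\Big)\in\R^d\times\R^d .
\]
Let $a=(\sigma\sigma^\top)^{1/2}$. By (H), $|a^{-1}|\le\lambda^{-1/2}$, $|a(s,y)|\le C(1+|y|)$, and all the derivatives of $a$ and $a^{-1}$ have polynomial growth. The second result is a form of Watanabe's small time expansion \cite{Wat}.

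\begin{lemma}\label{lem:exp}
Given $X_s=y$, the vector $w_I(X;a(s,y))$ has a density $f_{\eta,s,y}$. There exist smooth functions $P_i(s,y,w)$, $i\ge1$, which have polynomial growth in $(y,w)$ together with all their derivatives, such that for each $k\ge1$ and some constant $K$ independent of $(\eta,s,y,w)$,
\[
\Big|f_{\eta,s,y}(w)-\gamma(w)\Big(1+\sum_{i=1}^{k-1}\eta^iP_i(s,y,w)\Big)\Big|\le K\eta^k\,\frac{(1+|y|)^K}{(1+|w|)^{2d+1}} .
\]
\end{lemma}

The third result is an instance of Moser's flow argument \cite{Moser}.

\begin{lemma}\label{lem:moser}
There exists $\delta_d>0$ with the following property. Let $r:\R^{2d}\times\R^d\to\R$ be of class $C^2$, with all derivatives of order $0$, $1$ and $2$ bounded by $\delta\le\delta_d$. Then there is a $C^1$ map $T:\R^{2d}\times\R^d\to\R^d$ such that each $T(p,\cdot)$ is a diffeomorphism which sends $\gamma$ to the probability measure proportional to $(1+r(p,\cdot))\gamma$, and
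\[
|\partial_zT(p,z)|\le2,\qquad|\partial_pT(p,z)|\le C_d\,\delta .
\]
\end{lemma}

The use of a dyadic midpoint coupling goes back to Koml\'os, Major and Tusn\'ady \cite{KMT}. Davie \cite{Davie} combined it with density expansions to approximate stochastic differential equations.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $J=4^{\ell_0}$ be large and set
\[
\rho=\exp\big((\log J)^{3/4}\big),\qquad R=5\sqrt{\log J},\qquad B=J^{1/100}.
\]
Thus $R\le\rho\le B$ and $\rho=J^{o(1)}$. Let $\cI$ be the set of dyadic subintervals of $[0,1]$ with length $2^{-\ell}$, $\ell_0\le\ell<8\ell_0$. We call $\ell$ the level of such an interval and write it as $I=[s,s+2\eta^2]$, so that $\eta=2^{-(\ell+1)/2}\le J^{-1/4}$. We have $\Card(\cI)\le J^4$. The \emph{coarse grid} has mesh $J^{-1/2}$. Adding to it the midpoints of all $I\in\cI$ produces the \emph{fine grid}, which has mesh $J^{-4}$. For a path $x$, we denote by $\mathbf y(x)$ its values on the coarse grid, by $|\mathbf y(x)|$ the largest of their norms, and by $\bar x$ its affine interpolation on the fine grid.

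\medskip\noindent
\textbf{First step: a finite family of charts.}
Let $k_*=42(3d+1)$. A \emph{chart} is a tuple $(A,Q_1,\cdots,Q_{149})$ such that
\begin{itemize}[noitemsep]
\item $A$ maps $[0,1]\times[-\rho,\rho]^d$ into the invertible $d\times d$ matrices,
\item $Q_i:[0,1]\times\R^{3d}\to\R$ vanishes outside $[0,1]\times[-2\rho,2\rho]^{3d}$,
\item $A$, $A^{-1}$ and the $Q_i$ are $C^{k_*}$, with all derivatives of order $0,\cdots,k_*$ bounded by $B$.
\end{itemize}
By \cite{KT}, the unit ball of $C^k([0,1]^m)$ has an $\varepsilon$-net for the uniform norm with at most $\exp(C_{k,m}\varepsilon^{-m/k})$ elements. We apply this on $C_d\rho^{3d}$ unit cubes with $\varepsilon=J^{-21}$ and move the centres into the set of charts. We obtain a family $\mathcal N$ of charts such that every chart is within uniform distance $J^{-20}$ of an element of $\mathcal N$, and
\[
\log\Card(\mathcal N)\le C_d\,\rho^{3d}J^{1/2}\le J .
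\]

\medskip\noindent
\textbf{Second step: the features.}
Fix a chart. For $I=[s,s+2\eta^2]\in\cI$, let
\[
r_I(y,u,v)=\sum_{i=1}^{149}\eta^iQ_i(s,y,u,v),\qquad
q_I(u\,|\,y,v)=\frac{(1+r_I(y,u,v))\gamma(u)}{\int(1+r_I(y,\cdot,v))\,d\gamma}.
\]
Lemma \ref{lem:moser}, with $p=(y,v)$ and $\delta=2\eta B$, provides diffeomorphisms $T_I(y,v,\cdot)$ which send $\gamma$ to $q_I(\cdot\,|\,y,v)$. For a path with $\|x\|\le\rho$, we set $(U_I,V_I)=w_I(x;A(s,x_s))$ and define $\zeta_I(x)\in\R^d$ by
\[
T_I(x_s,V_I,\zeta_I(x))=U_I .
\]
Let $\cG$ be the set of paths such that $\|x\|\le\rho$ and $|U_I|,|V_I|\le R$ for all $I\in\cI$. We group the coordinates of $\zeta=(\zeta_I)_{I\in\cI}$ by level and take the corresponding set $\Lambda$ from Proposition \ref{prop:gauss}. We also split $\{|\mathbf y|\le\rho\}$ into at most $(C_dJ^2)^{d(\sqrt J+1)}\le e^J$ Borel cells $D$ of diameter at most $J^{-3/2}$. The features of the chart are the bounded functionals
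\begin{equation}\label{eq:features}
x\longmapsto\one_\cG(x)\,\one_D(\mathbf y(x))\,H_\nu(\zeta(x)),\qquad D\text{ a cell},\ \nu\in\Lambda .
\end{equation}
Let $V^{(J)}$ be the span of the features of all the charts in $\mathcal N$. It is defined as soon as $J$ exceeds a threshold depending only on $d$, and $\dim V^{(J)}\le e^{C_dJ}$ with $C_d\ge1$.

We set $V_M=V^{(J)}$ for the largest admissible $J$ such that $e^{C_dJ}\le M$, and $V_M=\{0\}$ if there is none. The claim on the supports follows from $\rho\le J\le\log M$. Since $\|X\|$ has moments of all orders, $\cL_\beta(\{0\})\le C$. It therefore suffices to prove that $\cL_\beta(V^{(J)})\le CJ^{-3\beta}$ when $J$ exceeds a threshold, which may now depend on the diffusion.

\medskip\noindent
\textbf{Third step: a chart in which $\zeta(X)$ is almost Gaussian.}
Let $\chi(y,w)$ be a smooth cutoff equal to $1$ on $[-\rho,\rho]^{3d}$ and to $0$ outside $[-2\rho,2\rho]^{3d}$, obtained by dilating a fixed function. Since $\rho=J^{o(1)}$, the tuple $(a,\chi P_1,\cdots,\chi P_{149})$ is a chart for large $J$. From now on we work with a chart of $\mathcal N$ at distance at most $J^{-20}$ from it.

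Let $I\in\cI$ and $|y|\le\rho$. Given $X_s=y$, the vector $w_I(X;A(s,y))$ has the density
\[
f(u,v)=(\det S)^2f_{\eta,s,y}(Su,Sv),\qquad S=a(s,y)^{-1}A(s,y)=I_d+O(J^{-20}).
\]
We apply Lemma \ref{lem:exp} with $k=150$. The remainder is $O(J^{-37})$, both uniformly and in $L^1$. If $|u|,|v|\le R$, then $\gamma(u)\gamma(v)\ge cJ^{-25}$, and therefore
\begin{equation}\label{eq:ratio}
f(u,v)=\big(1+O(J^{-10})\big)\,\gamma(u)\gamma(v)\,\big(1+r_I(y,u,v)\big).
\end{equation}
The integral of $\gamma(w)(1+\sum_{i\le 149}|P_i(s,y,w)|)$ over $\{\max(|u|,|v|)>R-1\}$ is at most $J^{-25/2+o(1)}$. Hence $f$ gives a mass at most $J^{-10}$ to $\{\max(|u|,|v|)>R\}$. Moreover, $\log(1+|X_t|^2)$ is an It\^o process with bounded coefficients, so that $\Prob(\|X\|>\rho)\le Ce^{-c(\log\rho)^2}\le J^{-6}$. A union bound over $\cI$ yields
\begin{equation}\label{eq:bad}
\Prob(X\notin\cG)\le2J^{-6}.
\end{equation}

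Since $\gamma(|u|>R)\le J^{-10}$ and $|r_I|\le1/2$, Equation \eqref{eq:ratio} also implies that for $|u|,|v|\le R$,
\[
\frac{f(u,v)}{\int f(u',v)\,du'}\le\frac{f(u,v)}{\int_{|u'|\le R}f(u',v)\,du'}\le(1+CJ^{-10})\,q_I(u\,|\,y,v).
\]
Condition on the values of $X$ on the grid of mesh $2^{-\ell}$, and assume that they have norm at most $\rho$ and satisfy $|V_I|\le R$ for the intervals of level $\ell$. By the Markov property, the midpoint values on these intervals are conditionally independent. By the last inequality, the conditional law of each $\zeta_I$, restricted to $\{|U_I|\le R\}$, is at most $(1+CJ^{-10})\gamma$. We integrate out the levels one by one, starting from the finest. As $(1+CJ^{-10})^{J^4}\le2$, we obtain for every Borel function $g\ge0$
\begin{equation}\label{eq:dom}
\E\big[\one_\cG(X)\,g(\mathbf y(X),\zeta(X))\big]\le2\,\E\int g(\mathbf y(X),z)\,\gamma(dz).
\end{equation}

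\medskip\noindent
\textbf{Fourth step: a Lipschitz reconstruction of the path.}
Let $[\,\cdot\,]_t$ denote the Euclidean projection onto the centred ball of radius $t$, which is $1$-Lipschitz. For $I=[s,s+2\eta^2]\in\cI$ and $y,y',z\in\R^d$, we define
\begin{align*}
v_I(y,y')&=A(s,[y]_\rho)^{-1}\Big[\frac{y'-y}{\sqrt2\,\eta}\Big]_{B^2},\\
\Psi_I(y,y',z)&=\frac{y+y'}2+\frac{\eta}{\sqrt2}\,A(s,[y]_\rho)\,\big[T_I\big([y]_\rho,v_I(y,y'),z\big)\big]_R .
\end{align*}
Given coarse values $\mathbf y$ and $z=(z_I)_{I\in\cI}$, we fill the fine grid level by level: if $y$ and $y'$ are the values at the ends of $I$, the value at its midpoint is $\Psi_I(y,y',z_I)$. Let $\Phi(\mathbf y,z)$ be the affine interpolation of the result. For $x\in\cG$ none of the three projections is active, and by induction on the level,
\begin{equation}\label{eq:recon}
\Phi(\mathbf y(x),\zeta(x))=\bar x .
\end{equation}

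We equip the pairs $(y,y')$ with the norm $\max(|y|,|y'|)$. The Lipschitz constant of $v_I$ is at most $C_d(B^3+B/\eta)$. By Lemma \ref{lem:moser}, the Lipschitz constant in $(y,y')$ of the second term of $\Psi_I$ is at most
\[
C_d\,\eta\big(BR+\eta B^2(1+B^3+B/\eta)\big)\le C_d\,\eta B^5\le C_dJ^{-1/5}.
\]
Thus $\Psi_I$ is $(1+C_dJ^{-1/5})$-Lipschitz in $(y,y')$. Its second term is bounded by $\eta BR\le J^{-1/5}$ and there are $O(\log J)$ levels, so that $\|\Phi(\mathbf y,z)\|\le|\mathbf y|+1$. Finally, $|A|\le|a|+1$, so that $\Psi_I$ is $C\eta(1+|y|)$-Lipschitz in $z$.

Let $\Delta_\ell$ be the largest distance between $\Phi(\mathbf y,z)$ and $\Phi(\tilde{\mathbf y},\tilde z)$ on the grid of mesh $2^{-\ell}$, and let $z^\ell$ gather the $z_I$ of level $\ell$. We have shown that
\[
\Delta_{\ell+1}\le(1+C_dJ^{-1/5})\Delta_\ell+C(1+|\mathbf y|)\,2^{-\ell/2}|z^\ell-\tilde z^\ell|_\infty .
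\]
Since $(1+C_dJ^{-1/5})^{7\ell_0}\le2$, it follows that
\begin{equation}\label{eq:philip}
\|\Phi(\mathbf y,z)-\Phi(\tilde{\mathbf y},\tilde z)\|\le2|\mathbf y-\tilde{\mathbf y}|+C(1+|\mathbf y|)\sum_\ell2^{-\ell/2}|z^\ell-\tilde z^\ell|_\infty .
\end{equation}

\medskip\noindent
\textbf{Fifth step: the case $\beta=1$.}
Let $F\in\cF_1$. For each cell $D$, choose $\mathbf y_D\in D$ and set
\[
G_D=F(\Phi(\mathbf y_D,\cdot)),\qquad G_D^\Lambda=\sum_{\nu\in\Lambda}\widehat{G_D}(\nu)H_\nu .
\]
By \eqref{eq:philip} and Proposition \ref{prop:gauss}, $\int|G_D-G_D^\Lambda|^2d\gamma\le C(1+|\mathbf y_D|)^2J^{-3}$. The functional
\[
F_J(x)=\one_\cG(x)\sum_D\one_D(\mathbf y(x))\,G_D^\Lambda(\zeta(x))
\]
is a linear combination of the features \eqref{eq:features}. If $x\in\cG$ and $\mathbf y(x)\in D$, then \eqref{eq:recon} and \eqref{eq:philip} give $|F(x)-G_D(\zeta(x))|\le\|x-\bar x\|+2J^{-3/2}$. Using \eqref{eq:dom}, we get
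\begin{align*}
\E|F(X)-F_J(X)|^2\le{}&\E\big[F(X)^2\one_{X\notin\cG}\big]+C\,\E\|X-\bar X\|^2\\
&+CJ^{-3}\Big(1+\sum_D\Prob(\mathbf y(X)\in D)(1+|\mathbf y_D|)^2\Big).
\end{align*}
The first term is $O(J^{-3})$ by \eqref{eq:bad} and the Cauchy--Schwarz inequality. The second one is $O(J^{-3})$ because the $3/8$-H\"older norm of $X$ is square integrable and the fine mesh is $J^{-4}$. The sum over $D$ is at most $\E(2+\|X\|)^2$. Hence $\cL_1(V^{(J)})\le CJ^{-3}$.

\medskip\noindent
\textbf{Sixth step: the case $\beta<1$.}
Let $F\in\cF_\beta$, $\varepsilon=J^{-3/2}$ and $F^\varepsilon(x)=\inf_{x'}\{F(x')+\varepsilon^{\beta-1}\|x-x'\|\}$. The inequality $t^\beta\le\varepsilon^\beta+\varepsilon^{\beta-1}t$ gives $F-\varepsilon^\beta\le F^\varepsilon\le F$. Moreover, $\frac12\varepsilon^{1-\beta}F^\varepsilon\in\cF_1$. By the fifth step,
\[
\cL(F,V^{(J)})^{1/2}\le\varepsilon^\beta+C\varepsilon^{\beta-1}\varepsilon\le CJ^{-3\beta/2}.\qedhere
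\]
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

The proposition follows from the next lemma by a counting argument. We give this argument first and prove the lemma afterwards.

\begin{lemma}\label{lem:tail}
There is an absolute constant $C_0$ with the following property. If $m\ge1$ and $G:\R^m\to\R$ is $1$-Lipschitz for $|\cdot|_\infty$, then for all $i\in\N$ and all real $k>0$,
\[
\sum_{\nu\,:\,\Card\{l\,:\,\nu_l\ge4^i\}\ge k}\widehat G(\nu)^2\le\frac{C_0}{4^i\,k^2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
For each level $\ell$, define the integer $h$ by $2^\ell=J2^h$ and set $K_\ell=J\,2^{-h/2+|h|/4}$. For a multi-index $\nu=(\nu^\ell)_\ell$, let $n_{\ell,i}(\nu)$ be the number of coordinates of $\nu^\ell$ which are at least $4^i$. We define
\[
\Lambda=\big\{\nu\ :\ n_{\ell,i}(\nu)<K_\ell\,2^{-i/2}\text{ for all }\ell\text{ and all }i\in\N\big\}.
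\]

\noindent\textbf{First step: the error.}
By \eqref{eq:scalelip}, $G$ is $2^{-\ell/2}$-Lipschitz in $z^\ell$. We apply Lemma \ref{lem:tail} in this variable and integrate over the other ones. A union bound gives
\[
\sum_{\nu\notin\Lambda}\widehat G(\nu)^2\le\sum_{\ell,i}\frac{C_0\,2^{-\ell}}{4^i\,K_\ell^2\,2^{-i}}
\le\frac{C_0}{J^3}\sum_{h\in\mathbb Z}\sum_{i\in\N}2^{-|h|/2-i}.
\]

\noindent\textbf{Second step: the cardinality.}
If $\nu\in\Lambda$, then for each $\ell$,
\[
\sum_l(\nu^\ell_l)^{1/8}\le\sum_{i\in\N}K_\ell\,2^{-i/2}\,4^{(i+1)/8}\le8K_\ell .
\]
Let $Z(t)=\sum_{j\in\N}e^{-tj^{1/8}}$. For every $t>0$, the number $\mathsf N_\ell$ of elements of $\N^{d2^\ell}$ which satisfy this inequality obeys
\[
\log\mathsf N_\ell\le8tK_\ell+dJ2^h\log Z(t).
\]
For an absolute constant $C_1$, we have $Z(t)\le1+C_1e^{-t}$ if $t\ge1$ and $Z(t)\le C_1t^{-8}$ if $t\le1$. We choose $t=1+h$ if $h\ge0$ and $t=2^h$ if $h<0$. This gives
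\[
\log\mathsf N_\ell\le C_dJ\times\begin{cases}(1+h)2^{-h/4}+(2/e)^h&\text{if }h\ge0,\\ 2^{-|h|/4}+(1+|h|)2^{-|h|}&\text{if }h<0.\end{cases}
\]
Summing over $h$, we obtain $\log\Card(\Lambda)\le\sum_\ell\log\mathsf N_\ell\le C_dJ$.
\end{proof}

That Lipschitz functions for the maximum norm are close to functions of few coordinates was shown by Austin \cite{Austin}; there the number of coordinates is exponential in the inverse of the error. The first step below is in the spirit of the pseudo-Poincar\'e inequalities used by Ledoux \cite{Ledoux}, and it uses the Gaussian rotation of \cite{Pisier}.

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $t=4^{-i}$. We denote by $\mathsf P_t$ the Ornstein--Uhlenbeck semigroup and by $\mathsf P_t^{(l)}$ its action on the $l$-th coordinate only. The operator
\[
L=\sum_{l=1}^m\big(\mathrm{Id}-\mathsf P^{(l)}_t\big)
\]
is bounded on $L^2(\gamma)$. Its eigenvalue on $H_\nu$ is $\sum_l(1-e^{-t\nu_l})\ge\frac12\Card\{l:\nu_l\ge4^i\}$. We write $\Lip$ for the Lipschitz constant with respect to $|\cdot|_\infty$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ for the scalar product and the norm of $L^2(\gamma)$.

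\medskip\noindent
\textbf{First step: for every Lipschitz function $g$,}
\begin{equation}\label{eq:nash}
\langle g,Lg\rangle\le3\sqrt t\,\Lip(g)\,\|g\|_2 .
\end{equation}
Suppose first that $m=1$. Let $\xi,\xi'$ be independent standard Gaussian variables, $\xi_\theta=\xi\cos\theta+\xi'\sin\theta$ and $\theta_0=\arccos e^{-t}\le\sqrt{2t}$. For each $\theta$, the variables $\xi_\theta$ and $\frac{d}{d\theta}\xi_\theta$ are independent and standard Gaussian. We use the inequality $(p-q)^2\le2\big|p|p|-q|q|\big|$, and integrate the derivative of $g|g|$ along $\theta\mapsto\xi_\theta$. We obtain
\[
\langle g,g-\mathsf P_tg\rangle=\tfrac12\E|g(\xi_{\theta_0})-g(\xi_0)|^2\le2\theta_0\sqrt{2/\pi}\int|gg'|\,d\gamma\le3\sqrt t\int|gg'|\,d\gamma .
\]
For general $m$, we apply this in each coordinate and sum. Since $\sum_l|\partial_lg|\le\Lip(g)$ almost everywhere, \eqref{eq:nash} follows.

\medskip\noindent
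\textbf{Second step: self-improvement.}
Let $\omega$ be the spectral measure of $G$ for $L$. It is carried by $[0,m]$, so that
\[
\Gamma:=\sup_{k>0}k\,\omega([k,\infty))^{1/2}<\infty .
\]
By Mehler's formula, $\mathsf P_t^{(l)}$ does not increase $\Lip$. The same holds for $e^{-sL}=\prod_l\sum_{j\in\N}e^{-s}\frac{s^j}{j!}(\mathsf P^{(l)}_t)^j$, which is a convex combination of products of these operators. Therefore, for $k>0$, the function $g=(\mathrm{Id}-e^{-L/k})^2G$ satisfies $\Lip(g)\le4$. On the one hand,
\[
\|g\|_2^2\le\int\min(1,x/k)^4\,\omega(dx)=\int_0^14u^3\,\omega([uk,\infty))\,du\le\frac{2\Gamma^2}{k^2}.
\]
On the other hand, $\langle g,Lg\rangle\ge(1-e^{-1})^4\,k\,\omega([k,\infty))$. Inserting both bounds into \eqref{eq:nash}, we get
\[
k^2\omega([k,\infty))\le12\sqrt2\,(1-e^{-1})^{-4}\sqrt t\,\Gamma\le110\sqrt t\,\Gamma .
\]
Taking the supremum over $k$ yields $\Gamma\le110\sqrt t$. The sum in the statement is at most $\omega([k/2,\infty))\le4\Gamma^2/k^2$, which concludes the proof.
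\end{proof}

\subsubsection{Proofs of Lemmas \ref{lem:exp} and \ref{lem:moser}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
For $\varepsilon\in[0,\eta]$, let $(Z^\varepsilon_t)_{t\in[0,2]}$ solve
\[
dZ^\varepsilon_t=\varepsilon\,b(s+\varepsilon^2t,y+\varepsilon Z^\varepsilon_t)\,dt+\sigma(s+\varepsilon^2t,y+\varepsilon Z^\varepsilon_t)\,dW_t,\qquad Z^\varepsilon_0=0.
\]
With $a=a(s,y)$, set $\Xi^\varepsilon=\frac1{\sqrt2}\big(a^{-1}(2Z^\varepsilon_1-Z^\varepsilon_2),\,a^{-1}Z^\varepsilon_2\big)$. By Brownian scaling, $\Xi^\eta$ has the law of $w_I(X;a)$ given $X_s=y$. Since $a^{-1}Z^0$ is a standard Brownian motion, $\Xi^0$ has law $\gamma$.

By (H) and the usual moment estimates for linearized equations \cite[Section 2.2]{Nualart}, $\Xi^\varepsilon$ is smooth in $\varepsilon$. Each Malliavin--Sobolev norm of each $\partial_\varepsilon^i\Xi^\varepsilon$ is bounded by a polynomial in $|y|$, uniformly in $(\varepsilon,s)$.

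Let us check non-degeneracy. The Jacobian flow $\mathsf J_{t',t}$ of $Z^\varepsilon$ from time $t$ to time $t'$ solves a linear equation with uniformly bounded coefficients. Hence the supremum $\Upsilon\ge1$ of the norms of $\mathsf J_{t',t}$ and of its inverse has uniformly bounded moments of all orders. The Malliavin matrix of $(Z_1^\varepsilon,Z_2^\varepsilon)$, evaluated at $(\xi_1,\xi_2)$, is at least
\[
\lambda\int_0^1|\mathsf J_{1,t}^\top(\xi_1+\mathsf J_{2,1}^\top\xi_2)|^2dt+\lambda\int_1^2|\mathsf J_{2,t}^\top\xi_2|^2dt\ge c\,\Upsilon^{-4}(|\xi_1|^2+|\xi_2|^2).
\]
Thus each moment of the inverse Malliavin matrix of $\Xi^\varepsilon$ is bounded by a polynomial in $|y|$.

Any derivative of $\E[e^{\mathrm i\xi\cdot\Xi^\varepsilon}]$ with respect to $(\varepsilon,\xi)$ is a finite sum of monomials in $\xi$ multiplied by terms $\E[e^{\mathrm i\xi\cdot\Xi^\varepsilon}\Theta]$, where $\Theta$ is a polynomial in the $\partial^i_\varepsilon\Xi^\varepsilon$. By the integration by parts formula \cite[Proposition 2.1.4]{Nualart}, for every $q$ such a term is bounded by $(1+|\xi|)^{-q}$ times a polynomial in $|y|$. By Fourier inversion, the density of $\Xi^\varepsilon$ is a smooth function of $\varepsilon$ with values in the Schwartz space, and every seminorm of each of its derivatives is bounded by a polynomial in $|y|$. Taylor's formula on $[0,\eta]$ then gives the stated remainder.

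It remains to identify the Taylor coefficients. At $\varepsilon=0$, each $\partial_\varepsilon^iZ^\varepsilon$ is a finite linear combination of iterated integrals of $(t,W_t)$, whose coefficients are polynomials in the derivatives of $b$ and $\sigma$ at $(s,y)$. So $\Theta$ belongs to a finite sum of Wiener chaoses, and $\E[e^{\mathrm i\xi\cdot\Xi^0}\Theta]$ is the product of $e^{-|\xi|^2/2}$ and a polynomial in $\xi$. The $i$-th Taylor coefficient of the density is therefore $\gamma P_i$, where $P_i$ is a polynomial in $w$, in the entries of $a^{-1}$, and in the derivatives of $b$ and $\sigma$ at $(s,y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moser}]
Define $\tilde r$ by $1+\tilde r(p,u)=(1+r(p,u))/\int(1+r(p,\cdot))\,d\gamma$. Then $\int\tilde r(p,\cdot)\,d\gamma=0$, and the derivatives of $\tilde r$ of order at most two are bounded by $C_d\delta$. Let the Ornstein--Uhlenbeck semigroup act on $u$, and set
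\[
\mathsf v=\int_0^\infty\nabla_u\mathsf P_t\tilde r\,dt=\int_0^\infty e^{-t}\,\mathsf P_t\nabla_u\tilde r\,dt .
\]
This vector field satisfies $\operatorname{div}_u(\gamma\mathsf v)=-\gamma\tilde r$. It is bounded by $C_d\delta$, and so are its first derivatives in $(p,u)$. If $\delta_d$ is small, the same bounds hold for $\mathsf v_t=\mathsf v/(1+t\tilde r)$, $t\in[0,1]$. The densities $q_t=(1+t\tilde r)\gamma$ solve the continuity equation $\partial_tq_t+\operatorname{div}_u(q_t\mathsf v_t)=0$. Hence the flow $T(p,\cdot)$ of $\mathsf v_t$ between the times $0$ and $1$ sends $\gamma$ to $q_1$. The bounds on its derivatives follow from Gr\"onwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

All our lower bounds for $\cF_\beta$ in Theorems \ref{thm:lower}, \ref{thm:reg} and \ref{thm:quad} come from functionals with disjoint supports, following Bakhvalov \cite{Bakh}. On path space, this method and the exponent $3/2$ which it produces are due to \cite{CDMR}. We use the following version, proved just after the theorem.

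\begin{lemma}\label{lem:bumps}
There exists $c_0>0$ such that, for all $n\ge2$ and $\beta\in(0,1]$, one can find functionals $F_1,\cdots,F_n\ge0$ with $F_iF_j=0$ for $i\ne j$, such that $F_\epsilon:=\sum_i\epsilon_iF_i\in\cF_\beta$ for all $\epsilon\in\{-1,1\}^n$, and
\[
\Prob\big(F_i(X)\ge c_0(\log n)^{-3\beta/2}\big)\ge\frac1{4n},\qquad 1\le i\le n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We apply the lemma with $n=2M$. The functionals $\varphi_i=F_i/\|F_i\|_{L^2(\mu)}$ are orthonormal, so that $\sum_i\cL(\varphi_i,V)\ge n-M$. Averaging over the signs, we obtain
\[
\cL_\beta(V)\ge2^{-n}\sum_\epsilon\cL(F_\epsilon,V)=\sum_{i=1}^n\|F_i\|^2_{L^2(\mu)}\cL(\varphi_i,V)\ge\frac{c_0^2}8(\log 2M)^{-3\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bumps}]
For an integer $J$, let $\Delta_j(x)=x^1_{j/J}-x^1_{(j-1)/J}$ and $g(x)=\frac12\min_{1\le j\le J}|\Delta_j(x)|$. The functional $g$ is $1$-Lipschitz. The signs of the $\Delta_j$ divide $\{g>0\}$ into $2^J$ sets, which we call orthants. If $x$ and $x'$ lie in different orthants, then $g(x)+g(x')\le\|x-x'\|$. Therefore, multiplying $\frac12g^\beta$ by an arbitrary element of $\{-1,0,1\}$ on each orthant produces an element of $\cF_\beta$.

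Choose $\rho_0$ such that $\Prob(\|X\|>\rho_0)\le1/4$. We apply Lemma \ref{lem:exp} with $k=1$ and $2\eta^2=1/J$. For $J$ large enough, given $X_{(j-1)/J}=y$ with $|y|\le\rho_0$, the variable $\sqrt J\Delta_j(X)$ has a density bounded by $C$ and takes each sign with probability at most $3/4$. By the density bound and a union bound over $j$, there is $\kappa\in(0,1]$, independent of $J$, such that
\[
E=\{x:\|x\|\le\rho_0,\ g(x)\ge\kappa J^{-3/2}\}
\]
satisfies $\mu(E)\ge1/2$. By the Markov property, $\mu(E\cap O)\le(3/4)^J$ for each orthant $O$.

We choose $J\le C\log n$ large enough for these estimates to hold and for $(3/4)^J\le1/(4n)$. Collecting the orthants one at a time, we can form $n$ disjoint unions of orthants $O_1,\cdots,O_n$ with $\frac1{4n}\le\mu(E\cap O_i)<\frac1{2n}$. The functionals $F_i=\frac12g^\beta\one_{O_i}$ have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sig}}

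\textbf{First step: Proof of (i).}
For $G\in V_M$, orthogonality in $L^2(\mu)$ gives
\[
\|F-\Pi_NG\|^2_{L^2(\mu)}=\cL(F,\cS_N)+\|\Pi_N(F-G)\|^2_{L^2(\mu)}\le\cL(F,\cS_N)+\|F-G\|^2_{L^2(\mu)} .
\]
We conclude with Theorem \ref{thm:upper}.

\medskip\noindent
\textbf{Second step: the lower bound on $\cL_1(\cS_N)$.}
Let $X$ be a Brownian motion. The It\^o--Stratonovich conversion shows that $\cS_N$ is contained in the sum of the Wiener chaoses of order at most $N$. Let $\theta=2\sqrt N$ and $F(x)=\theta^{-1}\sin(\theta x^1_1)$, which belongs to $\cF_1$. The squared norms of the chaos components of $e^{\mathrm i\theta X^1_1}$ are the weights of a Poisson law with mean $4N$. By Chebyshev's inequality, those of order at most $N$ add up to at most $\frac4{9N}\le\frac29$. Hence
\[
\cL(F,\cS_N)\ge\frac1{4N}\Big(\frac{1-e^{-8N}}2-\frac29\Big)\ge\frac1{16N}.
\]

\medskip\noindent
\textbf{Third step: the upper bound on $\cL_1(\cS_N)$.}
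Let $(p_j)_{j\in\N}$ be the orthonormal Legendre polynomials on $[0,1]$, and set $\phi_j(t)=\int_0^tp_j$ and $\xi_{j,l}=\int_0^1p_j\,dX^l$. The $\xi_{j,l}$ are independent standard Gaussian variables, and $\xi_{j,l}\in\cS_{j+1}$. By the shuffle identity, $H_\nu(\xi)\in\cS_N$ as soon as $\sum_{j,l}(j+1)\nu_{j,l}\le N$.

We claim that for all $k\in\N$ and $t\in[0,1]$,
\begin{equation}\label{eq:legendre}
\sum_{j\ge k}\phi_j(t)^2\le\frac{C}{k+1}.
\end{equation}
The left-hand side is the squared $L^2$ distance from $\one_{[0,t]}$ to the polynomials of degree less than $k$, so the case $k=0$ is clear. For $k\ge1$, let $\psi(u)=\min(1,(1-k(u-t))_+)$. Then $\int_0^1|\psi-\one_{[0,t]}|^2\le1/k$. Moreover, by the Legendre equation and Bessel's inequality, $\sum_jj(j+1)(\int_0^1\psi p_j)^2\le\int_0^1u(1-u)\psi'(u)^2du\le k/4$. This proves \eqref{eq:legendre}.

Let $F\in\cF_1$ and $X^{[m]}=(\sum_{j<m}\xi_{j,l}\phi_j)_{1\le l\le d}$. By martingale convergence, $\E\|X-X^{[m]}\|^2\to0$. It is thus enough to bound, uniformly in $m$, the distance from $G(\xi):=F(X^{[m]})$ to $\cS_N$. At a point where $G$ is differentiable, the Hahn--Banach theorem provides for each $l$ a signed measure $\pi_l$ of total variation at most $1$ such that $\partial_{j,l}G=\int\phi_j\,d\pi_l$ for $j<m$. By \eqref{eq:legendre}, $\sum_{j\ge k}(\partial_{j,l}G)^2\le C/(k+1)$. Since $\sum_\nu\nu_{j,l}\widehat G(\nu)^2=\int(\partial_{j,l}G)^2d\gamma$, the squared distance from $G(\xi)$ to $\cS_N$ is at most
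\[
\frac1N\sum_\nu\widehat G(\nu)^2\sum_{j,l}\min(j+1,N)\,\nu_{j,l}=\frac1N\sum_{k=0}^{N-1}\sum_{l=1}^d\sum_{j\ge k}\int(\partial_{j,l}G)^2d\gamma\le C\,\frac{\log N}N .
\]

\medskip\noindent
\textbf{Fourth step: the bounds on $M_N$.}
If $M=\lceil\exp(CN^{1/3})\rceil$ with $C$ large enough, the first two steps give $\cL_1(\cS_{N,M})\le\cL_1(\cS_N)+\frac1{16N}\le2\cL_1(\cS_N)$. Conversely, Theorem \ref{thm:lower} and the third step give $c(\log\max(M_N,2))^{-3}\le C\log N/N$, which is the announced lower bound for large $N$. \qed

\subsection{Proofs of Theorems \ref{thm:reg} and \ref{thm:quad}}

\textbf{First step: the upper bound in Theorem \ref{thm:reg}.}
We use the following distribution-free result \cite[Theorem 11.3]{GKKW}. Suppose that a regression function $F_0$ is bounded by $L$ and that the conditional variance of the response is at most $\tau^2$. Then the least squares fit on $n$ observations in a space $V$ of dimension at most $M$, clipped to $[-L,L]$, has an integrated quadratic risk at most
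\[
C_2\max(\tau^2,L^2)\frac{M(1+\log n)}n+8\,\cL(F_0,V),
\]
where $C_2$ is absolute. This result is stated for covariates in a Euclidean space. It applies here by taking as covariate the values at $X$ of $F_0$ and of a basis of $V$.

Let $M=\lfloor\sqrt n\rfloor$. The elements of $V_M$ vanish on $\{\|x\|>\log n\}$, so the fit is unchanged when $Y_i$ is replaced by $Y_i\one_{\|X^{(i)}\|\le\log n}$. The regression function then becomes $F_0(x)=F(x)\one_{\|x\|\le\log n}$, which is bounded by $L=1+\log n$. The moment bounds on $\|X\|$ give $\|F-F_0\|^2_{L^2(\mu)}\le C(\log n)^{-3}$. By Theorem \ref{thm:upper},
\[
\E\|\widehat F_n-F\|^2_{L^2(\mu)}\le C(1+\tau^2)\frac{(\log n)^3}{\sqrt n}+C(\log n)^{-3\beta}\le C(1+\tau^2)(\log n)^{-3\beta}.
\]

\medskip\noindent
\textbf{Second step: the upper bound in Theorem \ref{thm:quad}.}
We evaluate $F$ at $n$ independent copies of $X$. The first $m=\lfloor n/2\rfloor$ values are used to compute $\widehat F_m$, which then serves as a control variate:
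\[
\mathsf Q(F)=\int\widehat F_m\,d\mu+\frac1{n-m}\sum_{i=m+1}^n(F-\widehat F_m)(X^{(i)}).
\]
Conditioning on the first $m$ paths, we see that the mean squared error is at most $\frac1{n-m}\E\|\widehat F_m-F\|^2_{L^2(\mu)}$. We conclude with the first step, applied with $\tau=0$.

\medskip\noindent
\textbf{Third step: the lower bounds.}
We apply Lemma \ref{lem:bumps} with $2n$ in place of $n$, and take $F=F_\epsilon$ with independent uniform signs. Consider any randomized adaptive procedure which evaluates $F$ at $n$ paths. Regression is a particular case, since the paths and the errors can be regarded as internal randomness. Each evaluation depends on at most one sign, whose index is determined by the chosen path. Given the internal randomness and the signs revealed in this way, the output is fixed, while at least $n$ signs remain independent and uniform. Computing the conditional variance, we obtain
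\[
\E\|\widetilde F-F_\epsilon\|^2_{L^2(\mu)}\ge n\min_i\|F_i\|^2_{L^2(\mu)}\ge\frac{c_0^2}{8}(\log2n)^{-3\beta}
\]
for an estimator, and
\[
\E\Big|\mathsf Q(F_\epsilon)-\int F_\epsilon\,d\mu\Big|^2\ge n\min_i\Big(\int F_i\,d\mu\Big)^2\ge\frac{c_0^2}{64\,n}(\log2n)^{-3\beta}
\]
for a quadrature. In both cases the supremum over $\cF_\beta$ is at least the average over $\epsilon$. \qed

\begin{thebibliography}{99}

\bibitem{ABPR} E. Abi Jaber, D. Bastide, R. P\'echeul and C. Rey. Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087, 2026.

\bibitem{AGM} B. Adcock, M. Griebel and G. Maier. The sample complexity of learning Lipschitz operators with respect to Gaussian measures. arXiv:2410.23440, 2024.

\bibitem{ABBJ} H. Andr\`es, A. Boumezoued, A. Bourdon and B. Jourdain. Approximation of stochastic insurer balance-sheet results using signatures of economic scenarios. arXiv:2607.24150, 2026.

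\bibitem{Austin} T. Austin. On the failure of concentration for the $\ell^\infty$-ball. \emph{Israel J. Math.}, 211, 2016.

\bibitem{Bakh} N. S. Bakhvalov. On the approximate calculation of multiple integrals. \emph{J. Complexity}, 31, 2015. Russian original, 1959.

\bibitem{BJA} A. Bourdon, B. Jourdain and H. Andr\`es. Linear independence properties of the signature components of time-augmented stochastic processes. arXiv:2601.10545, 2026.

\bibitem{CDMR} J. Creutzig, S. Dereich, T. M\"uller-Gronbach and K. Ritter. Infinite-dimensional quadrature and approximation of distributions. \emph{Found. Comput. Math.}, 9:391--429, 2009.

\bibitem{Davie} A. M. Davie. KMT theory applied to approximations of SDE. In \emph{Stochastic Analysis and Applications 2014}. Springer, 2014.

\bibitem{FV} F. Ferraty and P. Vieu. \emph{Nonparametric Functional Data Analysis}. Springer, 2006.

\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak and H. Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

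\bibitem{HSSWZ} B. Horvath, Wen Su, Wu Su, B. Wang and R. Zhang. How fast do signatures learn? Statistical theory and applications for path regression. arXiv:2607.17865, 2026.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}, 14(2):3--86, 1959.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975.

\bibitem{Ledoux} M. Ledoux. On improved Sobolev embedding theorems. \emph{Math. Res. Lett.}, 10:659--669, 2003.

\bibitem{LLN} D. Levin, T. Lyons and H. Ni. Learning from the past, predicting the statistics for the future, learning an evolving system. arXiv:1309.0260, 2013.

\bibitem{Mas} A. Mas. Lower bound in regression for functional data by representation of small ball probabilities. \emph{Electron. J. Stat.}, 6, 2012.

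\bibitem{Meister} A. Meister. Optimal classification and nonparametric regression for functional data. \emph{Bernoulli}, 22, 2016.

\bibitem{Moser} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem{Wat} S. Watanabe. Analysis of Wiener functionals (Malliavin calculus) and its applications to heat kernels. \emph{Ann. Probab.}, 15:1--39, 1987.

\end{thebibliography}

\end{document}
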